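\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cov}{\operatorname{cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\title{The Many-User Limits of Computation over the Gaussian MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of sums over a Gaussian multiple-access channel (MAC) as the number of transmitters grows. For sums in finite abelian groups, we determine the limit of the computation capacity at every signal-to-noise ratio $P$: it is $P/(2e)$ nats for $P\le e$ and $\frac12\log P$ for $P\ge e$. Hence compute-and-forward with bursty transmission is optimal, and a computed bit costs each transmitter $e$ times Shannon's minimum energy. For sums of real vectors with energy $E$ per computed value, we show that the mean squared error $1/E$ of uncoded repetition is exactly optimal in the limit whenever $E\le e$, however large the bandwidth expansion. With at least two channel uses per value, we also find the exact limit for $E\ge2e$, and we determine it to within $9\%$ in between. The converses hold for arbitrary codes. They rest on a sharp inequality that is free of the dimension: every random vector $X$ can be coupled with a standard Gaussian vector $Z$ so that $I(X;X+Z)\le\E|X|^2/(2e)$.
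\end{abstract}

\section{Introduction}
In over-the-air computation (OTA-C), many transmitters use a channel at once, and the receiver reads a sum of their data from the superposition of their signals. The attraction is that the cost per transmitter need not grow with the size of the network. Two kinds of schemes have this property. Digital schemes use a common lattice code. Analog schemes send the data uncoded and repeat it to average out the noise. Repetition is commonly regarded as wasteful. Frey, Bjelakovi\'c, Gastpar and Zhu~\cite{socc} showed that the dimensions it leaves unused can carry ordinary messages, in what they call simultaneous over-the-air computation and communication (SOCC). In their scheme the mean squared error (MSE) is tied to the computation rate, and they ask whether other pairs of rate and MSE can be reached, if necessary at the expense of the message rates.

Behind this lies the basic question of the field: what is the best that any code can do when many transmitters compute a sum over a Gaussian channel? In this paper, we answer it for digital computation at every signal-to-noise ratio (SNR), and for analog computation in a range that includes all low energies. In particular, repetition is optimal in large networks of weak transmitters.

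\subsection{Prior Work}
\paragraph{Digital OTA-C}
Reliable computation over a MAC was introduced by Nazer and Gastpar~\cite{ng07}. With $K$ transmitters of SNR $P$, nested lattice codes deliver a modulo sum at rate $\frac12\log(1/K+P)$; see~\cite{wilson} for $K=2$ and~\cite{ng11} in general. Non-Gaussian inputs can improve on this rate~\cite{zg}. To our knowledge, the best published upper bound is the cut-set bound $\frac12\log(1+P)$. The gap between $1/K$ and $1$ matters most when $K$ is large and $P$ is small.

\paragraph{Analog OTA-C with Bandwidth Expansion}
Uncoded transmission is optimal for several Gaussian problems with one channel use per source symbol~\cite{gastpar,ng08}. For the sum of $K$ independent standard Gaussian sources with an integer number $\ell$ of channel uses per symbol, \cite[Theorem 3]{ng08} places the optimal MSE between $K(1+KP)^{-\ell}$ and $(1/K+P)^{-\ell}$. The upper bound uses the modulo-lattice modulation of Kochman and Zamir~\cite{kz}. For $\ell>1$, the lower bound vanishes as $K\to\infty$, although it can also be applied to a subset of the transmitters. The converse in~\cite{socc} is a cut-set bound over such subsets. Recent converse results concern degrees of freedom~\cite{dsj} or a single channel use~\cite{raz}.

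\paragraph{Converse Techniques}
Sato~\cite{sato} obtained converses by changing a joint law while keeping the marginals that determine performance. We apply this principle to make the noise depend on one codeword, so that it acts like a correlated jammer~\cite{medard}. To control the change, we combine Talagrand's inequality~\cite{tal} with the Wasserstein continuity of entropy, following Polyanskiy and Wu~\cite{pw}. Our coupling is built from an innovation process, in the manner of the stochastic proofs of entropy and transport inequalities in~\cite{lehec,emz}. The constant $1/(2e)$ is familiar as the largest loss of a white input against water-filling in colored Gaussian noise~\cite{ze}.

\subsection{Contribution and Outline}
The results of this paper are the following.
\begin{itemize}
\item We determine the many-user computation capacity at every SNR (Theorem~\ref{thm:dig}).
\item We prove a lower bound on the many-user MSE and show that it is attained by repetition at low energy and by lattice refinement at high energy (Theorem~\ref{thm:ana}). It limits SOCC at all message rates (Corollary~\ref{cor:socc}).
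\item We prove the coupling inequality from which both converses follow (Theorem~\ref{thm:cpl}).
\end{itemize}
The new content lies in the converses. The optimal schemes are those of~\cite{ng11,ng08}, used in bursts and extended to fractional bandwidth ratios.

Section~\ref{sec:model} defines the problems and Section~\ref{sec:main} states the results. Section~\ref{sec:ach} treats achievability. Section~\ref{sec:conv} derives the converses from the coupling inequality, which is proved in Section~\ref{sec:cpl}. Section~\ref{sec:end} lists what remains open.

\section{System Model}\label{sec:model}
\subsection{Channel and Communication Model}
There are $K$ transmitters and $n$ channel uses. The receiver observes
\[
Y=X_1+\dots+X_K+N,\qquad N\sim\Nn(0,I_n).
\]
Each $X_k\in\R^n$ is an arbitrary measurable function of the data of transmitter $k$, subject to $|X_k|^2\le nP$. Here $|\cdot|$ is the Euclidean norm. The noise power is normalized to $1$, so $P>0$ is the SNR. Logarithms are natural.

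\subsection{Digital Computation}
\begin{definition}
In a digital scheme, the transmitters hold independent uniform elements $S_1,\dots,S_K$ of a finite abelian group $\mathbb G$, and the receiver estimates $S_1+\dots+S_K$. The group is part of the design and may depend on $n$. The computation capacity $C_K(P)$ is the supremum of $\liminf_n\frac1n\log|\mathbb G|$ over sequences of schemes with vanishing error probability.
\end{definition}

\subsection{Analog Computation}
\begin{definition}
In an analog scheme, transmitter $k$ holds $s_k\in\R^L$ with $|s_k|^2\le L$, and the receiver forms an estimate $\hat f$ of $f=s_1+\dots+s_K$. The MSE $V$ is achievable at analog rate $\beta\in(0,1]$ if there is a sequence of schemes with $L/n\to\beta$ such that, for all large $n$, we have $\E(\hat f_i-f_i)^2\le V$ for all inputs and all coordinates $i$. We call $E:=P/\beta$ the energy per computation and write $V_K(\beta,E)$ for the infimum of achievable $V$.
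\end{definition}
This is the worst-case criterion of~\cite{socc}, with a ball in place of the cube $[-1,1]^L$ and a power constraint in place of an amplitude constraint. We return to the cube in Corollary~\ref{cor:socc}. A transmitter can be removed by fixing its input, so $V_K$ is nondecreasing in $K$. Hence $V_\infty:=\lim_KV_K$ is the best MSE that can be guaranteed for networks of all sizes.

\section{Main Result}\label{sec:main}
Define
\begin{equation}
C_*(P):=\begin{cases}P/(2e),&P\le e,\\ \frac12\log P,&P\ge e,\end{cases}
\qquad
V_*(\beta,E):=\min_{1\le\ell\le1/\beta}\Big(\frac{\ell}{E}\Big)^{\ell}
=\begin{cases}1/E,&E\le e,\\ e^{-E/e},&e\le E\le e/\beta,\\ (\beta E)^{-1/\beta},&E\ge e/\beta.\end{cases}
\end{equation}
In the three cases, the minimum is attained at $\ell=1$, $E/e$ and $1/\beta$.

\begin{theorem}\label{thm:dig}
For every $P>0$, we have $\lim_{K\to\infty}C_K(P)=C_*(P)$. More precisely,
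\[
C_*(P)\le C_K(P)\le C_*(P)+O\big((K^{-1}\log K)^{1/3}\big),
\]
with an implied constant that depends only on $P$.
\end{theorem}

\begin{theorem}\label{thm:ana}
For all $\beta\in(0,1]$ and $E>0$, we have $V_\infty(\beta,E)\ge V_*(\beta,E)$. Equality holds if $E\le e$, if $\beta=1$, or if $\beta\le1/2$ and $E\ge2e$. If $\beta\le1/2$ and $e<E<2e$, then $V_\infty<1.09\,V_*$.
\end{theorem}

The achievability parts are proved in Section~\ref{sec:ach} and the converse parts in Section~\ref{sec:conv}. The latter use the following inequality.

\begin{theorem}\label{thm:cpl}
Let $X$ be a random vector in $\R^n$ with $\E|X|^2<\infty$, and let $\sigma>0$. There is a coupling of $X$ with $Z\sim\Nn(0,\sigma^2I_n)$ such that
\[
I(X;X+Z)\le\frac{\E|X|^2}{2e\sigma^2}.
\]
\end{theorem}
For independent $Z$, the best bound of this form is $\E|X|^2/(2\sigma^2)$. The factor $e$ cannot be improved: if $X\sim\Nn(0,e\sigma^2I_n)$, then every coupling has $I(X;X+Z)\ge h(X)-h(Z)=n/2$.

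\begin{cor}\label{cor:socc}
Consider the SOCC model of~\cite{socc}. There, the analog inputs lie in $[-1,1]^L$, the analog transmitters have amplitude constraint $\mathcal A$, the noise power is $\sigma^2$, and further transmitters send messages. Put $E=\mathcal A^2/(\beta\sigma^2)$. Suppose that MSE $V$ is achievable at analog rate $\beta$ for every number of analog transmitters, with arbitrary message rates. Then $V\ge V_*(\beta,E)/6$. Moreover, $V\ge(1-o(1))/E$ as $E\to0$, uniformly in $\beta$.
\end{cor}
For integer $1/\beta$, the repetition used in~\cite{socc} has MSE $1/E$. At low energy, no sacrifice of message rate can therefore improve it to first order.

\begin{remark}\emph{(Energy per computed bit).}
We have $\inf_PP/C_*(P)=2e$. At any fixed positive rate, computation in a large network thus needs $E_b/N_0\ge e\log2$, which is $2.75$~dB, against $-1.59$~dB for communication. The order of limits matters: for fixed $K$ and vanishing rate, time division reaches $-1.59$~dB.
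\end{remark}

\begin{remark}\emph{(Gaussian sources).}
Theorem~\ref{thm:ana} also holds for independent $\Nn(0,I_L)$ sources under average MSE, which is the problem of~\cite{ng08}. The converse proof applies without change. For achievability, project each source onto the ball; this moves it by $O(1)$ in mean square, which is negligible as $L\to\infty$. As an example, take $\beta=1/10$ and $P=1$. Repetition gives MSE $0.1$ and the cut-set bound gives $2^{-10}\approx0.001$. The true limit is $e^{-10/e}\approx0.025$.
\end{remark}

\section{Achievability}\label{sec:ach}
\subsection{Digital Computation}
Compute-and-forward achieves all rates below $\frac12\log(1/K+P)$ for sums of vectors over a prime field~\cite{ng11}. This suffices for $P\ge e$. For $P<e$, use it at power $e$ in a fraction $P/e$ of the channel uses. Hence $C_K\ge C_*$.

\subsection{Analog Computation}
We use the refinement scheme of~\cite{ng08,kz}. The next lemma spreads the refinement evenly over the coordinates when $\ell$ is not an integer.

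\begin{lemma}\label{lem:rank}
Let $r\ge d\ge1$ be integers and $Q>1$. There are $g_1,\dots,g_r\in\R^d$ such that the matrices $M_j:=QI_d+\sum_{i\le j}g_ig_i^T$ satisfy $\det M_j=Q\det M_{j-1}$ for all $j$, and $M_r=Q^{1+r/d}I_d$.
\end{lemma}
\begin{proof}
Put $C=Q^{r/d}\ge Q$. For $j<r$, we keep the spectrum of $M_j/Q$ in the form $(C,\dots,C,x,1,\dots,1)$ with $1\le x<C$. If $xQ\le C$, a rank-one update turns $x$ into $xQ$. Otherwise $x>1$, and there is an eigenvalue $1$ because $Q^{j+1}\le C^d$. Put $x'=xQ/C\in(1,x]$. Adding $\gamma\gamma^T$ to $\operatorname{diag}(x,1)$, with
\[
\gamma_1^2=\frac{(C-x)(x-x')}{x-1},\qquad\gamma_2^2=\frac{(C-1)(x'-1)}{x-1},
\]
gives the eigenvalues $C$ and $x'$. After $r$ steps, all eigenvalues are at most $C$ and their product is $C^d$.
\end{proof}

\begin{lemma}\label{lem:ach}
For every $K$, we have $V_K\le1/E$. If $2\le\ell\le1/\beta$ and $\ell<E$, then $V_K\le(\ell/E)^\ell$.
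\end{lemma}
\begin{proof}
For the first claim, send $\sqrt E\,s_k$ in $L=\lfloor\beta n\rfloor$ channel uses. For the second, we may assume by continuity that $\ell=1+r/d$ with integers $r\ge d$. Fix $Q\in(1,E/\ell)$. Put $b=\lfloor\beta n/d\rfloor$ and $L=db$, and view $s_k$ and $f$ as $d\times b$ matrices.

There are lattices that are good both for covering and for Gaussian channel coding~\cite{elz}. Since $Q<E/\ell$, we can thus choose $\Lambda\subset\R^b$, for large $b$, with squared covering radius at most $bE/\ell$, such that an $\Nn(0,QI_b)$ vector leaves the Voronoi cell with probability $\pi_b\to0$.

Transmitter $k$ sends $\sqrt Q\,s_k$, followed by $g_j^Ts_k\bmod\Lambda$ for $j=1,\dots,r$. This takes $\ell L\le n$ channel uses and energy at most $(d+r)bE/\ell=LE\le nP$. The receiver obtains $\sqrt Qf+N_0$, and it obtains each $\tilde Y_j:=g_j^Tf+N_j$ modulo $\Lambda$.

Let $\hat f^{(j)}$ be the least-squares estimate of $f$ from $\sqrt Qf+N_0,\tilde Y_1,\dots,\tilde Y_j$. For all inputs, its error has independent $\Nn(0,M_j^{-1})$ columns. So $\tilde Y_j-g_j^T\hat f^{(j-1)}$ has independent centered Gaussian entries of variance
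\[
1+g_j^TM_{j-1}^{-1}g_j=\det M_j/\det M_{j-1}=Q.
\]
Reducing these differences modulo $\Lambda$ one after the other, the receiver recovers $\hat f^{(r)}$ with probability at least $1-r\pi_b$. Each entry of $\hat f^{(r)}$ has MSE $Q^{-\ell}$.

To limit the effect of failures, choose $\Gamma_b\to\infty$ with $\Gamma_b^2\pi_b\to0$, and clip each entry of the result to within $\Gamma_b$ of the same entry of $\hat f^{(0)}$. Let $\xi\sim\Nn(0,1/Q)$ be the error of the latter. The output equals the entry of $\hat f^{(r)}$, or is closer to the truth, unless decoding fails or $|\xi|>\Gamma_b$. On that event the error is at most $|\xi|+\Gamma_b$, which contributes $o(1)$ to the MSE. Finally, let $Q\to E/\ell$.
\end{proof}

Lemma~\ref{lem:ach} gives $V_\infty\le V_*$ in the three equality cases of Theorem~\ref{thm:ana}. For $\beta\le1/2$ and $e<E<2e$, it gives $V_\infty/V_*\le\min(1/E,4/E^2)\,e^{E/e}$. This is largest at $E=4$, where it equals $e^{4/e}/4<1.09$.

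\section{Converse}\label{sec:conv}
In a large network, some codeword $X_k$ is almost independent of the pair formed by the desired sum and the slightly perturbed sum of all codewords. The receiver then cannot notice if most of the noise is made to depend on $X_k$, provided that this noise remains Gaussian. We choose the dependence by Theorem~\ref{thm:cpl} and only afterwards reveal the other transmitters' data.

\begin{lemma}\label{lem:conv}
Let $(S_k,X_k)$, $k=1,\dots,K$, be independent pairs with $X_k\in\R^n$ and $\E|X_k|^2\le\mathcal E$. Assume one of the following:
\begin{enumerate}
\item The $S_k$ lie in a finite abelian group, $H$ is Shannon entropy, and $\Xi=0$.
\item The $S_k$ lie in $\R^L$ and have finite second moments and finite differential entropies $H(S_k)$, and $\Xi$ is an independent nondegenerate Gaussian vector.
\end{enumerate}
Put $F=\sum_kS_k+\Xi$ and $Y=\sum_kX_k+N$. For $\alpha\ge1$ and $0<\delta<1/2$,
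\begin{equation}\label{eq:conv}
\min_kH(S_k)-H(F|Y)\le\frac{\mathcal E}{2e(\alpha-2\delta)}+\frac n2\log\alpha+2\sqrt{\frac{2n\alpha\iota}{\delta}}+\frac{2\alpha\iota}{\delta},
\end{equation}
where
\[
\iota:=\frac1K\Big(I(S_1,\dots,S_K;F)+\frac n2\log\Big(1+\frac{K\mathcal E}{n\delta}\Big)\Big).
\]
\end{lemma}
\begin{proof}
Write $U=\sum_kX_k$. Let $Y_\alpha$ be $Y$ plus independent $\Nn(0,(\alpha-1)I_n)$ noise. Then
\begin{equation}\label{eq:inflate}
H(F|Y_\alpha)-H(F|Y)=I(F;Y|Y_\alpha)\le I(U;Y|Y_\alpha)\le\tfrac n2\log\alpha.
\end{equation}
For $\alpha>1$, the last step holds because $h(Y|Y_\alpha)\le\frac n2\log(2\pi e(\alpha-1))$ and $h(Y|Y_\alpha,U)=\frac n2\log(2\pi e(\alpha-1)/\alpha)$.

Let $N_1\sim\Nn(0,\delta I_n)$ be independent of the pairs and of $\Xi$, and put $\Omega=(F,U+N_1)$. The pairs are independent, and given them, the two parts of $\Omega$ are independent. Also, $\E|U-\E U|^2\le K\mathcal E$. Hence
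\[
\sum_kI(S_k,X_k;\Omega)\le I\big((S_k,X_k)_{k\le K};\Omega\big)\le I(S_1,\dots,S_K;F)+I(U;U+N_1)\le K\iota.
\]
Fix $k$ with $I(X_k;\Omega)\le\iota$. Couple $X_k$ with $Z'\sim\Nn(0,(\alpha-2\delta)I_n)$ as in Theorem~\ref{thm:cpl}, with $Z'$ conditionally independent of all other variables given $X_k$. Then $I(Z';\Omega)\le\iota$.

Talagrand's inequality~\cite{tal} states that $W_2^2(\nu,\gamma)\le2\sigma^2D(\nu\|\gamma)$ for $\gamma=\Nn(0,\sigma^2I_n)$ and every law $\nu$. Apply it to the law of $Z'$ given $\Omega$. We obtain a vector $Z$ with the same law as $Z'$ which is independent of $\Omega$ and satisfies $\E|Z-Z'|^2\le2\alpha\iota$. Take $N_2\sim\Nn(0,\delta I_n)$ independent of everything else, and put
\[
Y'=U+N_1+Z'+N_2,\qquad Y''=U+N_1+Z+N_2.
\]
The pair $(F,Y'')$ has the law of $(F,Y_\alpha)$. We apply Lemma~\ref{lem:cont} of Appendix~\ref{app:cont} twice, with and without conditioning on $F$, and get
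\begin{equation}\label{eq:swap}
H(F|Y')-H(F|Y_\alpha)=I(F;Y'')-I(F;Y')\le2\sqrt{2n\alpha\iota/\delta}+2\alpha\iota/\delta.
\end{equation}
Finally, $(S_k,X_k,Z')$ is independent of the other pairs and of $\Xi,N_1,N_2$. Conditioning on all of these gives
\begin{equation}\label{eq:genie}
H(F|Y')\ge H(S_k|X_k+Z')\ge H(S_k)-I(X_k;X_k+Z')\ge H(S_k)-\frac{\mathcal E}{2e(\alpha-2\delta)}.
\end{equation}
Combining \eqref{eq:inflate}, \eqref{eq:swap} and \eqref{eq:genie} proves the lemma.
\end{proof}

\begin{proof}[Proof of the converse part of Theorem~\ref{thm:dig}]
Take schemes with vanishing error probability. Fano's inequality and the bound $H(F|Y)\ge H(S_1|X_1+N)$ give $\limsup_n\frac1n\log|\mathbb G|\le\frac12\log(1+P)$ and $H(F|Y)=o(n)$. For large $K$, apply Lemma~\ref{lem:conv} with $\mathcal E=nP$, $\alpha=\max(1,P/e)$ and $\delta=(K^{-1}\log K)^{1/3}$. Then $\limsup_n\iota/n=O(\delta^3)$, and
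\[
C_K(P)\le\frac{P}{2e\alpha}+\frac12\log\alpha+O(\delta)=C_*(P)+O(\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mse}
Fix $\beta,E,\nu,C,V>0$. Suppose that for every $K$, along a sequence with $n\to\infty$ and $L/n\to\beta$, there are independent pairs $(S_k,X_k)\in\R^L\times\R^n$ and estimators $\hat f(Y)$ with
\[
h(S_k)\ge\tfrac L2\log(2\pi e\nu)-o(L),\quad\E|S_k|^2\le CL,\quad\E|X_k|^2\le(E+o(1))L,\quad\E\Big|\hat f-\sum_kS_k\Big|^2\le VL.
\]
Then $V\ge\nu\,\alpha^{-1/\beta}\exp(-E/(e\alpha))$ for all $\alpha\ge1$.
\end{lemma}
\begin{proof}
Take $\Xi\sim\Nn(0,\zeta I_L)$ in Lemma~\ref{lem:conv}. Then $H(F|Y)\le\frac L2\log(2\pi e(V+\zeta))$ and $I(S_1,\dots,S_K;F)\le\frac L2\log(1+KC/\zeta)$. Divide \eqref{eq:conv} by $L/2$. Let $n\to\infty$, then $K\to\infty$, and then $\delta,\zeta\to0$. The result is $\log(\nu/V)\le E/(e\alpha)+\beta^{-1}\log\alpha$.
\end{proof}

\begin{proof}[Proof of the converse part of Theorem~\ref{thm:ana}]
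Let $V>V_\infty$. Draw the inputs independently and uniformly from the ball of radius $\sqrt L$. Then Lemma~\ref{lem:mse} applies with $\nu=C=1$. For $E\ge e$, the choice $\alpha=\max(1,\beta E/e)$ gives $V\ge V_*$.

For $E<e$, append $L$ channel uses in which transmitter $k$ sends $\sqrt{e-E}\,S_k$. They provide a second estimate of $f$ whose error is centered, independent of the first error, and of variance $1/(e-E)$. A weighted mean of the two estimates has MSE at most $(1/V+e-E)^{-1}$. The extended scheme has energy $e$ per computation and analog rate $\beta/(1+\beta)$. Lemma~\ref{lem:mse} with $\alpha=1$ gives $1/V+e-E\le e$, that is, $V\ge1/E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:socc}]
Normalize $\sigma=1$. Use $L=\lceil\beta n\rceil$ coordinates and set any others to $0$. Draw all these input coordinates independently from a density on $[-1,1]$. Fix messages for which the resulting average MSE is at most $V$, and let the receiver subtract their codewords and the means of the analog codewords.

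Split $mK$ analog transmitters into $K$ groups of size $m$. Let $S_k$ and $X_k$ be the sums of the inputs and of the centered codewords in group $k$. Then $\E|X_k|^2\le mn\mathcal A^2$. So Lemma~\ref{lem:mse} applies with energy $mE$ and with $\nu=\nu_m$, the entropy power of a sum of $m$ input coordinates.

For the uniform density, $\nu_m\ge2m/(\pi e)$ by the entropy power inequality. If $E\ge e$, then $m=1$ gives $V\ge2V_*/(\pi e)$. If $E<e$, take $\alpha=1$ and $m=\lceil e/E\rceil$, so that $1\le mE/e\le2$. This gives $V\ge\nu_me^{-mE/e}\ge4/(\pi e^2E)>V_*/6$.

For the last claim, use the uniform density on $\{1-\epsilon\le|s|\le1\}$ and the same $m$. As $E\to0$, we have $m\to\infty$ and $mE\to e$. By the entropic central limit theorem~\cite{barron}, $\nu_m/m$ tends to the variance, which is at least $(1-\epsilon)^2$. Hence $EV\ge(1-\epsilon)^2-o(1)$, and $\epsilon$ is arbitrary.
\end{proof}

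\section{Proof of the Coupling Inequality}\label{sec:cpl}
By scaling, we may take $\sigma^2=1/e$. We may also assume that $X$ is bounded. Indeed, couplings for the truncations $X\mathbf 1\{|X|\le j\}$ form a tight sequence, and mutual information is lower semicontinuous under weak convergence. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the $L^2$ norm and inner product of random vectors and tensors, and we put $p=\|X\|^2$. The claim is
\begin{equation}\label{eq:goal}
2I(X;X+Z)\le p.
\end{equation}

We build $Z$ from the innovation of a noisy observation of $X$, with the sign chosen to cancel part of $X$. After revealing side information, we bound the mutual information by second moments. A Hermite expansion shows that these add up to at most $p$. The constants are chosen so that nothing is lost when $X=0$ or $X\sim\Nn(0,I_n)$.

Let $T=\sqrt e-1$ and $u(t)=1/(1+t)$. Integrals run over $[0,T]$ unless stated otherwise, and $x:=t/T$. Define
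\begin{gather*}
\tau=\int u^2dt=\frac{T}{1+T},\qquad J=\int tu^2dt=\frac12-\tau,\qquad v=T^2(1+T),\qquad c=\frac1{T(1+T)},\\
\rho=\sqrt{1-v},\qquad\lambda=\frac\rho T,\qquad a=\rho\lambda,\qquad\kappa=\sqrt{e(1-c)},\qquad\mu=\frac{1-T^2}{T^2}.
\end{gather*}
Both $v\approx0.694$ and $c\approx0.935$ are below $1$. Using $e=(1+T)^2$, one checks that
\begin{equation}\label{eq:const}
\begin{gathered}
c^2\tau+\kappa^2/e^2=1/e,\qquad\lambda^2T+\kappa^2=T,\qquad v\tau=T^3,\\
(1+a)\tau=1-T^2,\qquad1+a=\mu T(1+T),\qquad\mu\tau^2=2J.
\end{gathered}
\end{equation}

\subsection{Construction of the Coupling}
Let $A,B$ be standard Brownian motions in $\R^n$ and let $N\sim\Nn(0,I_n)$, with $X,A,B,N$ independent. Define
\[
W=-\rho A+\sqrt vB,\qquad O_t=tX+W_t,\qquad\hat X_t=\E[X|O_t],\qquad m(t)=\|X-\hat X_t\|^2.
\]
Then $W$ is a standard Brownian motion. We use three standard facts. First, the innovation $\hat W_t=O_t-\int_0^t\hat X_s\,ds$ is a standard Brownian motion~\cite[Chapter 7]{ls}. Second, $2I(X;O_T)=\int m\,dt$~\cite{gsv}. Third, the Jacobian of $o\mapsto\E[X|O_t=o]$ is the conditional covariance matrix, and $m$ is continuously differentiable with $-m'(t)=\|\operatorname{Cov}(X|O_t)\|^2$~\cite{pp}.

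The coupling is
\[
Z:=-c\int u\,d\hat W+\frac\kappa eN.
\]
Since $\hat W$ is independent of $N$, \eqref{eq:const} gives $Z\sim\Nn(0,I_n/e)$. Moreover,
\begin{equation}\label{eq:split}
X+Z=\frac\kappa e(\kappa X+N)+cY^\circ,\qquad Y^\circ:=X-\int u\,d\hat W.
\end{equation}

\subsection{Reduction to Second Moments}
The side information is $\Theta:=\big((\lambda tX+A_t)_{t\le T},\ \kappa X+N\big)$. By \eqref{eq:const}, it has the sufficient statistic $TX+G$ for $X$, where $G:=\lambda A_T+\kappa N\sim\Nn(0,TI_n)$. Put $\tilde X=\E[X|\Theta]$. Then $\|X-\tilde X\|^2=m(T)$, and \eqref{eq:split} gives
\begin{equation}\label{eq:chain}
2I(X;X+Z)\le\int m\,dt+2I(X;Y^\circ|\Theta).
\end{equation}

Let $\mathcal G=\sigma(X,\Theta)=\sigma(X,A,N)$, and put $\bar X_t=\E[\hat X_t|\mathcal G]$ and $M=\E[Y^\circ|\mathcal G]$. Since $d\hat W=dW+(X-\hat X_t)dt$,
\[
M=X-\int u(X-\bar X_t)\,dt+\rho\int u\,dA,\qquad Y^\circ=M+\int u(\hat X_t-\bar X_t)\,dt-\sqrt v\int u\,dB.
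\]
Hence, for every square-integrable function $\Psi$ of $\Theta$,
\[
Y^\circ=\Psi-\sqrt v\int u\,(dB_t+D_t\,dt),\qquad D_t:=-\frac1{\sqrt v}\Big(\hat X_t-\bar X_t+\frac{u(t)}\tau(M-\Psi)\Big).
\]
Given $\mathcal G$, the process $B$ is a Brownian motion and $D$ is adapted to it. The law of a Brownian motion with adapted drift $D$ has relative entropy at most $\frac12\E\int|D_t|^2dt$ with respect to Wiener measure~\cite[Proposition 1]{lehec}. By data processing,
\begin{equation}\label{eq:girs}
2I(X;Y^\circ|\Theta)\le2\,\E D\big(P_{Y^\circ|\mathcal G}\,\big\|\,\Nn(\Psi,v\tau I_n)\big)\le\frac1v\int\|\hat X_t-\bar X_t\|^2dt+\frac{\|M-\Psi\|^2}{T^3}.
\end{equation}
There is no cross term because $M-\Psi$ is $\mathcal G$-measurable.

The vector $\rho\int u\,dA+aX\int u\,dt$ is a function of $\Theta$, and $\int u\,dt=\tau+J$. So, up to a function of $\Theta$, the vector $M$ equals $T^2X+R$, where
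\[
R:=\int u^2R_t\,dt,\qquad R_t:=(1+t)\bar X_t-(1+a)tX.
\]
Let $\hat R=\int u^2\hat R_t\,dt$ be a function of $\Theta$, to be specified in \eqref{eq:pred}. Choose $\Psi$ such that $M-\Psi=T^2(X-\tilde X)+R-\hat R$. Since $X-\tilde X$ is orthogonal to $\hat R$, \eqref{eq:chain} and \eqref{eq:girs} yield
\begin{equation}\label{eq:master}
2I(X;X+Z)\le\int m\,dt+Tm(T)+\frac1v\int\|\hat X_t-\bar X_t\|^2dt+\frac2T\ip{X-\tilde X}{R}+\frac{\|R-\hat R\|^2}{T^3}.
\end{equation}

\subsection{Hermite Expansion}
By a \emph{noise} we mean a linear functional of $(A,B,N)$ with deterministic scalar coefficients. For two noises, $\E\xi\xi'^T$ is a multiple of $I_n$, and we denote this multiple by $\cov(\xi,\xi')$.

Let $F_t(o)=(1+t)\E[X|O_t=o]$. Its derivatives of every order are bounded, because $X$ is bounded. For a noise $\xi$ of variance at most $t$, let $F_t[\xi]$ be the mean of $F_t(tX+\xi+\xi'')$ over an independent Gaussian vector $\xi''$ that brings the total noise variance to $t$. This is a smooth function of $tX+\xi$, and
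\[
(1+t)\hat X_t=F_t[W_t],\qquad(1+t)\bar X_t=F_t[-\rho A_t],\qquad(1+T)\tilde X=F_T[G].
\]
Define the tensors $b_k(t)=(k!)^{-1/2}\E[\nabla^kF_t(O_t)|X]$. The Wiener chaos expansion~\cite[Chapters 2--4]{janson}, taken conditionally on $X$, reads
\[
F_t[\xi]=\sum_{k\ge0}H_k(b_k(t),\xi).
\]
Here $H_k(b,\xi)$ is $(k!)^{-1/2}$ times the contraction of $b$ with the $k$th Wick power of $\xi$. It is linear in $b$ and homogeneous of degree $k$ in $\xi$. Terms of different degrees are orthogonal, and
\begin{equation}\label{eq:wick}
\ip{H_k(b,\xi)}{H_k(b',\xi')}=\cov(\xi,\xi')^k\ip b{b'}.
\end{equation}

Put
\[
q_k(t)=t^k\|b_k(t)\|^2\quad(k\ge1),\qquad d_t=b_0(t)-tX,\qquad\varepsilon(t)=(1+t)m(t)-p.
\]
Sums over $k$ start at $1$ unless stated otherwise. From $\ip X{\hat X_t}=\|\hat X_t\|^2=p-m(t)$, we get $\ip X{d_t}=-\varepsilon$ and $\|F_t[W_t]\|^2=(1+t)(tp-\varepsilon)$. Subtracting $\|b_0(t)\|^2=t^2p-2t\varepsilon+\|d_t\|^2$ gives
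\begin{equation}\label{eq:id1}
\sum_kq_k=tp-(1-t)\varepsilon-\|d_t\|^2.
\end{equation}
Expanding the Jacobian gives $\sum_kkq_k=t\|\nabla F_t(O_t)\|^2=-t(1+t)^2m'=t(p+\varepsilon-(1+t)\varepsilon')$. Therefore,
\begin{equation}\label{eq:id2}
\sum_k(k-1)q_k=\varepsilon-t(1+t)\varepsilon'+\|d_t\|^2.
\end{equation}

We now express the last three terms of \eqref{eq:master} through the $q_k$. Write $\theta_k=1-(-a)^k$ and $\gamma_k=\theta_k/(1+a)$, so that $\theta_0=0$ and $\gamma_1=1$.

\paragraph{Fluctuation term}
Since $\bar X_t$ is a conditional expectation of $\hat X_t$, \eqref{eq:wick} gives
\begin{equation}\label{eq:fluc}
\|\hat X_t-\bar X_t\|^2=u^2\sum_k(1-\rho^{2k})q_k.
\end{equation}

\paragraph{Cross term}
The vector $F_t[xG]$ is a function of $x(TX+G)$, so it is orthogonal to $X-\tilde X$. We subtract it from $F_t[-\rho A_t]$, which removes the term of degree $0$. We have $\cov(G,xG)=t$ and $\cov(G,-\rho A_t)=-at$. Thus
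\[
(1+T)\ip{X-\tilde X}{F_t[-\rho A_t]}=\sum_k\theta_kt^k\ip{b_k(T)}{b_k(t)}.
\]
Also, $(1+T)\ip{X-\tilde X}X=p+\varepsilon(T)$. With \eqref{eq:const}, it follows that
\[
\frac2T\ip{X-\tilde X}R=2\mu\int tu^2\Big(\sum_k\gamma_kt^{k-1}\ip{b_k(T)}{b_k(t)}-p-\varepsilon(T)\Big)dt.
\]
To eliminate the inner products, define
\[
\Upsilon_t:=d_T+\sum_kH_k\big(b_k(T)-\gamma_kx^{k-1}b_k(t),\,G\big).
\]
By \eqref{eq:wick}, and by \eqref{eq:id1} at time $T$,
\[
\|\Upsilon_t\|^2=Tp-(1-T)\varepsilon(T)-2T\sum_k\gamma_kt^{k-1}\ip{b_k(T)}{b_k(t)}+\sum_k\gamma_k^2x^{k-2}q_k(t).
\]
Substituting, we obtain
\begin{equation}\label{eq:cross}
\frac2T\ip{X-\tilde X}R=-\mu J\Big(p+\frac{\varepsilon(T)}\tau\Big)+\mu\int u^2\sum_k\gamma_k^2x^{k-1}q_k\,dt-\frac\mu T\int tu^2\|\Upsilon_t\|^2dt.
\end{equation}

\paragraph{Prediction error}
Write $-\rho A_t=-axG+\eta_t$. The noise $\eta_t$ is independent of $(X,G)$ and has variance $t(\rho^2-a^2x)$. It is a function of $\Theta$, because
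\[
\eta_t=ax(TX+G)-\rho(\lambda tX+A_t).
\]
Regard $F_t[xG]$ as a function of $tX+xG$, and let $\partial_t$ be its directional derivative in the direction $\eta_t$. We choose
\begin{equation}\label{eq:pred}
\hat R_t:=\partial_t+F_t[xG]-(1+a)xF_T[G],
\end{equation}
which is a function of $\Theta$.

Conditionally on $(X,G)$, split $R_t-\hat R_t=r_t^0+r_t^1+r_t^2$ into its chaos components of degree $0$, of degree $1$, and of degree at least $2$ in the noises independent of $G$. These lie in three orthogonal subspaces that do not depend on $t$. Wick powers of the independent sum $-axG+\eta_t$ obey the binomial formula, so the components can be read off from the expansion of $F_t[-axG+\eta_t]$.

In degree $0$, we get
\[
r_t^0=F_t[-axG]-(1+a)tX-F_t[xG]+(1+a)xF_T[G]=(1+a)x\Upsilon_t.
\]
The degree-$1$ component of $H_k(b_k(t),-axG+\eta_t)$ is $(-a)^{k-1}$ times the $k$th term of $\partial_t$. That term has squared norm $k(x^2T)^{k-1}t(\rho^2-a^2x)\|b_k(t)\|^2$. Components of higher degree come only from the terms $H_k(b_k(t),-\rho A_t)$ with $k\ge2$. Hence
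\[
\|r_t^1\|^2=\sum_{k\ge2}k\theta_{k-1}^2x^{k-1}(\rho^2-a^2x)q_k,\qquad\|r_t^2\|^2\le\sum_{k\ge2}\rho^{2k}q_k.
\]
Apply the Cauchy--Schwarz inequality to each $\int u^2r_t^i\,dt$, with weight $tu^2$ for $i=0,1$ and weight $u^2$ for $i=2$. Using \eqref{eq:const}, we find
\begin{equation}\label{eq:err}
\frac{\|R-\hat R\|^2}{T^3}\le\frac{\mu^2}2\cdot\frac\mu T\int tu^2\|\Upsilon_t\|^2dt+\int u^2\sum_{k\ge2}\Big(\frac J{T^4}k\theta_{k-1}^2x^{k-2}(\rho^2-a^2x)+\frac{\rho^{2k}}v\Big)q_k\,dt.
\end{equation}

\subsection{Summation}
Insert \eqref{eq:fluc}, \eqref{eq:cross} and \eqref{eq:err} into \eqref{eq:master}. Since $\mu^2/2\approx0.947<1$, the terms with $\Upsilon_t$ have a nonpositive sum. We are left with
\begin{equation}\label{eq:sum}
2I(X;X+Z)\le\int m\,dt+Tm(T)-\mu J\Big(p+\frac{\varepsilon(T)}\tau\Big)+\int u^2\sum_kw_kq_k\,dt,
\end{equation}
where $w_1=1+\mu$ and
\[
w_k=\frac1v+\mu\gamma_k^2x^{k-1}+\frac J{T^4}k\theta_{k-1}^2x^{k-2}(\rho^2-a^2x)\qquad(k\ge2).
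\]
The following elementary estimate is proved in Appendix~\ref{app:w}.

\begin{lemma}\label{lem:w}
For all $k\ge2$ and $x\in[0,1]$, we have $w_k\le w_1+(k-1)(1-\mu^2/2)$.
\end{lemma}

Put $y=tu$, so that $y'=u^2$ and $y(T)=\tau$. Define
\[
\varphi(t):=w_1-\frac{w_1+1}{y^2}\int_0^tsu(s)^2ds=w_1-(w_1+1)\Big(\frac12+\frac y3+\frac{y^2}4+\cdots\Big).
\]
This function is decreasing and smaller than $w_1$. Since $J/\tau^2=\mu/2$, its final value is $\varphi(T)=1-\mu^2/2$. So Lemma~\ref{lem:w} gives $w_k\le w_1+(k-1)\varphi(t)$. We apply \eqref{eq:id1} and \eqref{eq:id2} and drop the nonpositive term $(\varphi-w_1)\|d_t\|^2$. This gives
\[
u^2\sum_kw_kq_k\le w_1tu^2p+\big(\varphi-w_1(1-t)\big)u^2\varepsilon-\varphi y\varepsilon'.
\]
Insert this and $m=u(p+\varepsilon)$ into \eqref{eq:sum}, and integrate the term with $\varepsilon'$ by parts:
\begin{align*}
2I(X;X+Z)\le{}&\Big(\frac12+\tau-\mu J+w_1J\Big)p+\Big(\tau-\frac{\mu J}\tau-\tau\varphi(T)\Big)\varepsilon(T)\\
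&+\int\Big(u-w_1(1-t)u^2+\varphi u^2+(\varphi y)'\Big)\varepsilon\,dt.
\end{align*}
The coefficient of $p$ is $\frac12+\tau+J=1$. The coefficient of $\varepsilon(T)$ is $\tau(1-\mu^2/2-\varphi(T))=0$. The integrand vanishes because
\[
\varphi u^2+(\varphi y)'=\frac{(\varphi y^2)'}y=2w_1u^2-(w_1+1)u=w_1(1-t)u^2-u.
\]
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:cpl}.\hfill$\square$

\section{Concluding Remarks}\label{sec:end}
The two theorems give one design rule for large networks. A transmitter should concentrate its energy so that the channel uses it occupies have SNR $e$, as far as the bandwidth permits. A real sum occupies at least one channel use, and if the energy per sum is below $e$, there is nothing to gain from a second one. Repetition spreads this single dimension over time.

Three questions are not settled here. First, the exact value of $V_\infty$ is open for $\beta\le1/2$ with $e<E<2e$, and for $1/2<\beta<1$ with $E>e$. In these cases the optimal $\ell$ lies between $1$ and $2$, where Lemma~\ref{lem:rank} does not apply. Second, our results are exact only in the limit $K\to\infty$, and we do not expect the rate of convergence in Theorem~\ref{thm:dig} to be sharp. Third, Corollary~\ref{cor:socc} bounds the MSE that is possible in SOCC, but it does not give the exact tradeoff with the message rates or the exact effect of amplitude constraints.

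\appendix
\subsection{Table of Symbols}
\begin{center}
\begin{tabular}{ll}
$K$, $n$, $L$ & Numbers of transmitters, channel uses and real sums\\
$P$, $\beta$, $E=P/\beta$ & SNR, analog rate and energy per computation\\
$C_K$, $C_*$ & Computation capacity and its many-user limit\\
$V_K$, $V_\infty$, $V_*$ & Optimal MSE, its many-user limit and the lower bound\\
$h$, $I$, $D(\cdot\|\cdot)$ & Differential entropy, mutual information and relative entropy\\
$W_2$ & Quadratic Wasserstein distance\\
$|\cdot|$, $\|\cdot\|$ & Euclidean norm and $L^2$ norm
\end{tabular}
\end{center}

\subsection{Proof of Lemma~\ref{lem:w}}\label{app:w}
To five decimals, $T=0.64872$, $J=0.10653$, $\rho^2=0.30615$, $a=0.47193$ and $\mu=1.37620$. Hence
\begin{gather*}
a<0.472,\qquad w_1-\frac1v=c>0.934,\qquad1-\frac{\mu^2}2>0.051,\\
\frac\mu{(1+a)^2}<0.636,\qquad\frac{J(\rho^2-a^2)}{T^4}<0.051,\qquad\frac{Ja^2}{T^4}<0.135.
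\end{gather*}
It therefore suffices to show that
\[
\Pi_k:=0.636\,\theta_k^2x^{k-1}+k\theta_{k-1}^2x^{k-2}\big(0.051+0.135(1-x)\big)\le0.934+0.051(k-1).
\]
We have $0\le\theta_j\le1$ for even $j$, and $\theta_j^2\le(1+a^3)^2<1.222$ for odd $j\ge3$.

For $k=2$, use $\theta_2\le1$ and $\theta_1^2<2.167$. The resulting bound is affine in $x$ and smaller than $0.86$ at both endpoints.

For $k\ge3$, the function $kx^{k-2}(1-x)$ has maximum $\frac k{k-1}\big(1-\frac1{k-1}\big)^{k-2}\le\frac34$. If $k$ is odd, then
\[
\Pi_k\le0.636\cdot1.222+0.051k+0.135\cdot\tfrac34<0.930+0.051(k-1).
\]
If $k\ge4$ is even, then $k(\theta_{k-1}^2-1)=ka^{k-1}(2+a^{k-1})$ decreases in $k$ and is below $1$ at $k=4$. So
\[
\Pi_k\le0.636+0.051(k+1)+1.222\cdot0.135\cdot\tfrac34<0.862+0.051(k-1).
\]
This proves the lemma.\hfill$\square$

\subsection{A Technical Lemma Used in the Proof of Lemma~\ref{lem:conv}}\label{app:cont}
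The following is a version of the Wasserstein continuity of entropy~\cite{pw}.
\begin{lemma}\label{lem:cont}
Let $A,A'$ be random vectors in $\R^n$ with finite second moments, let $F$ be any random variable, and let $N\sim\Nn(0,\delta I_n)$ be independent of $(A,A',F)$. If $\E|A-A'|^2\le w^2$, then
\[
\big|h(A'+N|F)-h(A+N|F)\big|\le w\sqrt{n/\delta}+w^2/(2\delta).
\]
\end{lemma}
\begin{proof}
The bound is concave in $w^2$, so it suffices to treat constant $F$. Let $g$ be the density of $A+N$. The function $\log g(z)+|z|^2/(2\delta)$ is a log-Laplace transform and hence convex. Therefore,
\[
h(A'+N)\le-\E\log g(A'+N)\le h(A+N)-\E\big[\nabla\log g(A+N)\cdot(A'-A)\big]+\frac{w^2}{2\delta}.
\]
The vector $\nabla\log g(A+N)=-\E[N|A+N]/\delta$ has second moment at most $n/\delta$. Apply the Cauchy--Schwarz inequality, and then exchange the roles of $A$ and $A'$.
\end{proof}

\end{document}
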